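\documentclass[11pt,onecolumn,draftcls]{IEEEtran}
\usepackage{amsthm,amsfonts,amssymb,amsmath}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}
\newcommand{\SNR}{\mathsf{SNR}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\HH}{\mathbf{H}}
\newcommand{\GG}{\mathbf{G}}
\newcommand{\XX}{\mathbf{X}}
\newcommand{\YY}{\mathbf{Y}}
\newcommand{\WW}{\mathbf{W}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\UU}{\mathbf{U}}
\newcommand{\VV}{\mathbf{V}}
\newcommand{\II}{\mathbf{I}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\BB}{\mathbf{B}}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\PP}{\mathbf{\Pi}}
\newcommand{\Typ}{\mathcal{T}}

\begin{document}

\title{Universal Lattice Codes for MIMO Channels\\ by the Method of Types}
\author{Claude}
\date{Autonomous unpublished manuscript}
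\maketitle

\begin{abstract}
Campello, Ling and Belfiore showed that algebraic lattices achieve the Poltyrev limit and the capacity of the compound MIMO channel. We give a short, self-contained proof of this theorem. We apply the ordinary mod-$p$ Construction A to any space-time lattice with non-vanishing determinant. When $p$ grows slowly, a count of types shows that one such lattice obeys a Minkowski-Hlawka bound for all permutation-invariant functions at once, and hence for all channel matrices at once. The proof needs no unit groups, no averaging theorem over number fields or division algebras, no quantization of the channel space and no flatness factor. The error probability vanishes uniformly over the compound set, at every signal-to-noise ratio.
\end{abstract}

\section{Introduction}
A link with $m$ transmit and $n$ receive antennas, used $T$ times, is modeled by
\begin{equation}
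\YY=\HH\XX+\WW .
\end{equation}
The matrix $\HH\in\C^{n\times m}$ is known only to the receiver, the entries of $\WW$ are independent $\mathcal{CN}(0,\sigma_w^2)$, and the input $\XX\in\C^{m\times T}$ must satisfy $\Ex\|\XX\|^2\le mTP$. With $\SNR=P/\sigma_w^2$, define
\begin{equation}
\mathbb{H}=\{\HH:\log\det(\II+\SNR\,\HH^\dagger\HH)\ge C\},\qquad
\mathbb{H}_\infty=\{\HH:\det\HH^\dagger\HH\ge D\}.
\end{equation}
The first set is a compound channel of capacity $C$, and the second is its counterpart without a power constraint. Block-fading channels are the diagonal members of these sets.

The main result of Campello, Ling and Belfiore \cite{CLB}, who define both sets by equalities, has two parts. A single sequence of lattices reaches the Poltyrev limit on all of $\mathbb{H}_\infty$ \cite[Thm.~2 and Sec.~V]{CLB}. With lattice Gaussian shaping and lattice decoding, such lattices achieve every rate below $C$ on all of $\mathbb{H}$ \cite[Sec.~IV]{CLB}. In this work we prove both parts by a more elementary argument.

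\subsection{Discussion and Organization}
The compound Gaussian channel was studied with unstructured codes in \cite{RV}. Lattice decoding after MMSE-GDFE filtering was analyzed for MIMO channels in \cite{ECD}, and structured universal codes with a constant gap to capacity were given in \cite{OE15,LV}.

The gap was closed in \cite{CLB} in four steps. First, Minkowski-Hlawka theorems are proved for codes lifted to number fields and to division algebras. Second, the group of units moves every channel into a compact set; this takes Dirichlet's unit theorem in the block-fading case and a cocompactness theorem for units of division algebras in general. Third, the compact set is quantized, and the noise densities of neighboring channels are compared. Fourth, shaping is analyzed through sub-Gaussian estimates and the flatness factor. The later works on this model that we know of, such as \cite{CLB20,SLL}, invoke or adapt the same argument.

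Our starting point is that the channel acts in the same way at all times. Every function that arises in the error analysis is therefore unchanged when the time blocks of a codeword are permuted. A random linear code is good for all such functions simultaneously, because there are few types. The paper is organized around this remark.
\begin{itemize}
\item Section \ref{sec:not} defines the ensemble and proves the simultaneous bound (Lemma \ref{lem:types}) by one application of Markov's inequality.
\item Section \ref{sec:inf} deduces the Poltyrev limit, uniformly on $\mathbb{H}_\infty$ (Theorem \ref{thm:inf}). The only other ingredient is the volume of a cone. This replaces the first three steps above.
\item Section \ref{sec:shape} deduces the capacity (Theorem \ref{thm:cap}) from the same lemmas. For $C>m$ the lattice Gaussian is centered. This is the range $\mathrm{snr}>e-1$ of \cite[Sec.~IV, footnote]{CLB}, where $C=m\log(1+\mathrm{snr})$. For $C\le m$ we use a fixed coset, a case announced there without proof.
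\item Section \ref{sec:nvd} constructs the one algebraic object we need, a classical lattice of $m\times m$ matrices with non-vanishing determinant.
\end{itemize}
Theorem 2 of \cite{CLB} is phrased for an arbitrary Minkowski-Hlawka ensemble. The Appendix gives a short proof of that formulation too; it is not used elsewhere.

Several ideas are borrowed. Universality of linear codes through types is due to Csisz\'ar \cite{Cs}, and Lemma \ref{lem:types} is a lattice form of the spectrum argument of Shulman and Feder \cite{SF} (see also \cite{DF}). Averaging over Construction A and decoding within a ball follow Loeliger \cite{Loe}. The link between determinants and received distance is from \cite{TV}. Ordentlich and Erez combine such space-time lattices with a linear outer code in \cite{OE15}, and set apart the errors within the coarse lattice in \cite{OE16}. The identity between MAP and lattice decoding is from \cite{LB,CLB}. The Gaussian choice of coset, and the lower bound on its mass, are due to Campello, Dadush and Ling \cite{CDL}. Codewords that are collinear modulo $p$ also need separate care in the undithered scheme of \cite{PZB}. What we add is the combination: types taken over the cosets of a fixed space-time lattice make the compactification and quantization of the channel space unnecessary.

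\section{Notation and the Random Ensemble}
\label{sec:not}
We take $T=mN$ and split a codeword into $N$ square blocks, $\XX=(\XX_1,\ldots,\XX_N)$. A codeword has complex dimension $M=mT$, and a block has real dimension $d=2m^2$. Limits are taken as $N\to\infty$ with $m$ fixed, and no constant or $o(\cdot)$ term depends on $\HH$. Norms are Frobenius norms and logarithms are natural.

\subsection{Lattices and Gaussians}
A lattice $L$ is a discrete subgroup of full real rank, and $V(L)$ is the volume of its Voronoi region. A ball of radius $r$ in $\C^{M}$ has volume
\begin{equation}
(\pi r^2)^M/M!\le(\pi e r^2/M)^M. \label{eq:ball}
\end{equation}
If $\ZZ$ is Gaussian, circularly symmetric about its mean $\mathbf z$, with covariance $\Sigma\preceq\II$, then
\begin{equation}
\operatorname{Var}\|\ZZ\|^2=\tr\Sigma^2+2\,\mathbf z^\dagger\Sigma\mathbf z\le 2\,\Ex\|\ZZ\|^2. \label{eq:var}
\end{equation}

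For a lattice coset $S$, let $\Theta(S)=\sum_{\XX\in S}e^{-\|\XX\|^2/\sigma_s^2}$. The lattice Gaussian $D_{S,\sigma_s}$ gives mass $e^{-\|\XX\|^2/\sigma_s^2}/\Theta(S)$ to each $\XX\in S$. For $L\subset\C^{m\times T}$, Poisson summation expands $\Theta(L+\UU)$ as a Fourier series in $\UU$ with positive coefficients and constant term $(\pi\sigma_s^2)^M/V(L)$. Hence, as is well known,
\begin{equation}
\Theta(L+\UU)\le\Theta(L),\qquad \Theta(L)\ge(\pi\sigma_s^2)^M/V(L). \label{eq:poisson}
\end{equation}

\subsection{Construction A}
Fix a lattice $\Gamma\subset\C^{m\times m}$ of unit volume with \emph{non-vanishing determinant}, meaning that $|\det\XX|$ is bounded away from zero on $\Gamma\setminus\{0\}$. Section \ref{sec:nvd} provides one for every $m$. For $N\ge2$, choose a prime $p$ with $N^{1/(4d)}\le p\le 2N^{1/(4d)}$ and put
\[
k=\lfloor N/2\rfloor,\qquad \eta=p^{-k/(dN)},\qquad \Omega=(\eta\Gamma)^N\subset\C^{m\times T}.
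\]
Then $V(\Omega)=p^{-k}$ and $\eta\to0$, while $\eta^d\ge p^{-1/2}$ and $\eta\ge p^{-1/4}$.

A fixed basis of $\Gamma$ assigns $dN$ integer coordinates to each $\XX\in\Omega$. Their reduction modulo $p$ is the \emph{residue} $\bar\XX\in\mathbb{F}_p^{dN}$. Draw a subspace $\mathcal C\subset\mathbb{F}_p^{dN}$ of codimension $k$ uniformly at random, and let
\[
\Lambda=\{\XX\in\Omega:\bar\XX\in\mathcal C\}.
\]
This lattice contains $p\Omega$ and has unit volume. If $j\le2$ points of $\Omega$ have linearly independent residues, then
\begin{equation}
\Pr(\text{all $j$ points lie in }\Lambda)=\prod_{i=0}^{j-1}\frac{p^{dN-k}-p^i}{p^{dN}-p^i}\le p^{-jk}. \label{eq:indep}
\end{equation}

\subsection{A Simultaneous Minkowski-Hlawka Bound}
Call a function on $\Omega^j$ \emph{symmetric} if it is unchanged when the same permutation of the $N$ blocks is applied to all $j$ arguments. Let $\kappa=N(N+1)^{p^{2d}}$. Since $p^{2d}=O(\sqrt N)$, we have $\kappa=e^{o(N)}$.

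\begin{lemma}\label{lem:types}
Let $j\in\{1,2\}$. Let $w\ge0$ be a random function on $\Omega^j$ that depends only on the residues of its arguments and has $\Ex\,w(x)\le1$ for every $x$. With probability at least $1-1/N$,
\[
\sum_{x\in\Omega^j}w(x)f(x)\le\kappa\sum_{x\in\Omega^j}f(x)\qquad\text{for all symmetric }f\ge0 .
\]
\end{lemma}
\begin{proof}
The residues of $x$ form a word $\bar x$ of length $N$, with one letter per block, over an alphabet of size $p^{jd}$. Permuting the letters splits these words into at most $(N+1)^{p^{2d}}$ orbits, the type classes. By Markov's inequality and the union bound, with probability at least $1-1/N$ the average of $w$ over every type class is at most $\kappa$. For symmetric $f$, the function $c\mapsto\sum_{\bar x=c}f(x)$ is constant on each type class. Summing over the classes gives the claim.
\end{proof}

By \eqref{eq:indep}, we may take $w$ to be $p^k$ times the indicator of $\Lambda\setminus p\Omega$. So with probability at least $1-1/N$,
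\begin{equation}
\sum_{\XX\in\Lambda\setminus p\Omega}f(\XX)\le\kappa\,p^{-k}\sum_{\XX\in\Omega}f(\XX)\qquad\text{for all symmetric }f\ge0. \label{eq:MH}
\end{equation}
Apart from the factor $\kappa$, the right side is a Riemann sum for $\int f$.

\section{The Infinite Compound Channel}
\label{sec:inf}
Let $P_e(\Lambda,\HH)$ be the error probability of closest-point decoding in $\HH\Lambda$. The volume-to-noise ratio of a unit-volume lattice is $\sigma_w^{-2}$, and the Poltyrev limit of $\mathbb{H}_\infty$ is $\pi e/D^{1/m}$.

\begin{thm}\label{thm:inf}
Let $\Lambda_T$, $T=2m,3m,\ldots$, be any lattices of the ensemble that satisfy \eqref{eq:MH}. Whenever $\sigma_w^{-2}>\pi e/D^{1/m}$,
\[
\sup_{\HH\in\mathbb{H}_\infty}P_e(\Lambda_T,\HH)\to0 .
\]
\end{thm}

The non-vanishing determinant enters only through the next lemma.

\begin{lemma}\label{lem:count}
Fix $\Delta,s>0$, and let $\GG\in\C^{m\times m}$ satisfy $\det\GG^\dagger\GG\ge\Delta^m$. Then:
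\begin{enumerate}
\item[(a)] nonzero points of $\GG\Gamma$ have norm at least $2a\sqrt\Delta$, where $a>0$ depends only on $\Gamma$;
\item[(b)] every ball of radius $\sqrt{sM}$ contains at most $p^k(\pi es/\Delta+o(1))^M$ points of $\GG\Omega$, uniformly in $\GG$.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $\GG=c\,\GG_0$ with $|\det\GG_0|=1$ and $c\ge\sqrt\Delta$. The inequality of the means, applied to squared singular values, gives $\|\GG_0\XX\|^2\ge m|\det\XX|^{2/m}$. This proves (a).

The Voronoi region $\mathcal V$ of $\GG_0\Gamma$ is thus a convex body of volume one that contains the ball of radius $a$ about $0$. If $0\ne\VV\in\mathcal V$, then $\mathcal V$ contains the cone with apex $\VV$ over the central $(d-1)$-dimensional disc of radius $a$ orthogonal to $\VV$. The volume of this cone is $\|\VV\|$ times a positive constant. Hence $\|\VV\|\le b$, where $b$ depends only on $\Gamma$.

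The translates of $(\eta\mathcal V)^N$ by $\GG_0\Omega$ tile the space. Each has volume $p^{-k}$ and lies within $\eta b\sqrt M$ of its center. Those centered in a ball of radius $\sqrt{sM}/c$ therefore lie in a ball of radius $(\sqrt{s/\Delta}+\eta b)\sqrt M$. Now (b) follows from \eqref{eq:ball} and $\eta\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:inf}]
Projecting onto the range of $\HH$ and dividing by $\sigma_w$ turns the channel into $\GG\XX+\ZZ$. Here $\GG=(\HH^\dagger\HH)^{1/2}/\sigma_w$, and $\ZZ\in\C^{m\times T}$ has independent $\mathcal{CN}(0,1)$ entries. Put $\Delta=D^{1/m}/\sigma_w^2>\pi e$, fix $s$ with $1<s<\Delta/(\pi e)$, and let $r=\sqrt{sM}$. An error requires a nonzero $\XX\in\Lambda$ with $\|\ZZ-\GG\XX\|\le\|\ZZ\|$. There are three cases.

(i) $\|\ZZ\|>r$. This has probability $O(1/M)$ by \eqref{eq:var} and Chebyshev's inequality.

(ii) $\XX\in p\Omega$. Then some block $\XX_t\ne0$ satisfies $\|\ZZ_t-\GG\XX_t\|\le\|\ZZ_t\|$, so $\|\ZZ_t\|\ge\|\GG\XX_t\|/2\ge a\sqrt\Delta\,p\eta$ by Lemma \ref{lem:count}(a). Since $\Ex\, e^{\|\ZZ_t\|^2/2}=2^{m^2}$, the probability that some block of $\ZZ$ is this large is at most $N2^{m^2}\exp(-a^2\Delta p^{3/2}/2)\to0$.

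(iii) $\XX\notin p\Omega$ and $\|\ZZ-\GG\XX\|\le r$. The function $f(\XX)=\Pr(\|\ZZ-\GG\XX\|\le r)$ is symmetric, whatever $\GG$ is. By the union bound, \eqref{eq:MH} and Lemma \ref{lem:count}(b), this case has probability at most
\[
\kappa\,p^{-k}\,\Ex\,\#\{\XX\in\Omega:\|\ZZ-\GG\XX\|\le r\}\le\kappa\,(\pi es/\Delta+o(1))^M\to0 .
\]
None of the three bounds depends on $\HH$.
\end{proof}

\section{Shaping with the Lattice Gaussian}
\label{sec:shape}
The transmitter now draws $\XX$ from $\mu=D_{S,\sigma_s}$, where $S$ is a fixed coset of the lattice. As in \cite{LB,CLB}, the rate is the entropy of $\mu$ divided by $T$. Define
\[
\GG=(\sigma_s^{-2}\II+\sigma_w^{-2}\HH^\dagger\HH)^{1/2},\qquad \YY'=\sigma_w^{-2}\GG^{-1}\HH^\dagger\YY .
\]
The quantities $\sigma_w^{-2}\|\YY-\HH\XX\|^2+\sigma_s^{-2}\|\XX\|^2$ and $\|\YY'-\GG\XX\|^2$ differ by a term free of $\XX$. So the MAP decoder is the MMSE-GDFE lattice decoder, which returns the point of $\GG S$ closest to $\YY'$.

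\begin{thm}\label{thm:cap}
Let $P,\sigma_w>0$ and $0<R<C$. There are $\sigma_s>0$ and cosets $S_T$ of a fixed multiple of lattices $\Lambda_T$ as in Theorem \ref{thm:inf}, with the following properties. For large $T$, the input $D_{S_T,\sigma_s}$ meets the power constraint and has rate at least $R$. The error probability of the MMSE-GDFE lattice decoder tends to zero uniformly on $\mathbb{H}$. If $C>m$, then $S_T$ is the scaled lattice itself.
\end{thm}

Choose $R_0\in(R,C)$, with $R_0>m$ if $C>m$. Take $\varepsilon>0$ so small that $s=1+2\varepsilon$ satisfies
\begin{equation}
R_0-m\varepsilon>R,\qquad s^2<e^{(C-R_0)/m},\qquad s^2<(1-\varepsilon)e^{C/m}. \label{eq:eps}
\end{equation}
Define $\sigma_s$ by $\pi e\sigma_s^2=e^{R_0/m}$. Scaling signal and noise together leaves $\SNR$ and $\mathbb{H}$ unchanged, so we may assume that $P=s\sigma_s^2$ and keep $\Lambda$ at unit volume.

Let $q=D_{\Omega,\sigma_s}$. We take $S=\Lambda$ if $C>m$. Otherwise we take $S=\Lambda+\UU$, with $\UU$ drawn from $q$ independently of $\Lambda$. In both cases $\mu$ is $q$ conditioned on $S$.

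Let $\Typ$ be the set of \emph{typical} points $\XX\in\Omega$, those for which
\begin{enumerate}
\item[(T1)] $(1-\varepsilon)T\sigma_s^2\II\preceq\XX\XX^\dagger\preceq(1+\varepsilon)T\sigma_s^2\II$, and
\item[(T2)] the integer coordinates of $\XX$ have greatest common divisor $1$ and absolute values less than $\sqrt{p/2}$.
\end{enumerate}
Put $h(\XX)=1+\|\XX\|^2/M$ outside $\Typ$ and $h=0$ on $\Typ$.

\begin{lemma}\label{lem:typ}
We have $\Ex_q h\to0$. If $\XX,\XX'\in\Typ$ and $\XX'\ne\pm\XX$, their residues are linearly independent.
\end{lemma}
\begin{proof}
Under $q$ the blocks are independent with law $D_{\eta\Gamma,\sigma_s}$. As $\eta\to0$, convergence of Riemann sums gives
\[
\eta^d\Theta(\eta\Gamma)\to(\pi\sigma_s^2)^{m^2},\qquad \Ex\,\XX_1\XX_1^\dagger\to m\sigma_s^2\II,\qquad \Ex\,e^{\|\XX_1\|^2/(2\sigma_s^2)}\to2^{m^2}.
\]
By Chebyshev's inequality, (T1) holds with probability tending to one. Below, $c$ stands for positive constants. A coordinate of size at least $\sqrt{p/2}$ forces its block to have norm at least $c\eta\sqrt p\ge cp^{1/4}$. This happens in some block with probability $O(Ne^{-c\sqrt p})\to0$. Each block equals the first basis vector of $\eta\Gamma$ with probability at least $c\eta^d$, and $N\eta^d\to\infty$. So some coordinate equals $1$ with probability tending to one. Thus $q(\Typ)\to1$. Since $1+\|\XX\|^2/M$ has bounded second moment, the Cauchy-Schwarz inequality gives $\Ex_qh\to0$.

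If two typical points have dependent residues, every $2\times2$ minor of their coordinate vectors is a multiple of $p$ of absolute value less than $p$. The minors vanish, so the vectors are proportional. Both are primitive, so they agree up to sign.
\end{proof}

\begin{lemma}\label{lem:coset}
With probability tending to one, $q(S)\ge p^{-k}/N$, $\Ex_\mu h=o(1)$, and all symmetric $f\ge0$ on $\Omega^2$ satisfy
\begin{equation}
\sum_{\substack{\XX,\XX'\in S\cap\Typ\\ \XX'\ne\pm\XX}}\mu(\XX)f(\XX,\XX')\le\kappa\,p^{-k}\sum_{\XX,\XX'\in\Omega}q(\XX)f(\XX,\XX'). \label{eq:pairs}
\end{equation}
\end{lemma}
\begin{proof}
Let $w(\XX,\XX')=p^k/q(S)$ if $\XX,\XX'$ lie in $S$ and have independent residues, and let $w=0$ otherwise. We claim that, on average over $S$,
\begin{equation}
\Ex[1/q(S)]\le p^k,\qquad \Ex[\Ex_\mu h]\to0,\qquad \Ex\,w(\XX,\XX')\le1. \label{eq:three}
\end{equation}
Markov's inequality then gives the first two assertions. The third follows from Lemma \ref{lem:types}, applied to $q(\XX)f(\XX,\XX')$, together with Lemma \ref{lem:typ}.

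Suppose that $S=\Lambda+\UU$. Given $\Lambda$, each of its $p^k$ cosets $S$ in $\Omega$ is selected with probability $q(S)$. Hence $\Ex[1/q(S)]=p^k$, the mean of $\mu$ is $q$, and $\Ex\,w\le p^k\Pr(\XX-\XX'\in\Lambda)\le1$ for independent residues. This proves \eqref{eq:three}.

Suppose that $S=\Lambda$. By \eqref{eq:poisson}, $\Lambda$ is the heaviest of its $p^k$ cosets, so $1/q(S)\le p^k$. Then \eqref{eq:indep} gives $\Ex\,w\le1$, and also $\Ex\,\mu(\XX)\le q(\XX)$ for $\XX\notin p\Omega$. It remains to bound the contribution of $p\Omega$ to $\Ex_\mu h$. Here $\pi\sigma_s^2=e^{R_0/m-1}>1$. Using \eqref{eq:poisson}, the bound $h(\XX)=O(e^{\|\XX\|^2/(2\sigma_s^2)})$ and $p\eta\to\infty$, we get
\[
\sum_{\XX\in p\Omega}\mu(\XX)h(\XX)\le\frac{O(1)}{(\pi\sigma_s^2)^M}\Big(\sum_{\XX_1\in p\eta\Gamma}e^{-\|\XX_1\|^2/(2\sigma_s^2)}\Big)^N=\frac{e^{o(N)}}{(\pi\sigma_s^2)^M}\to0 . \qedhere
\]
\end{proof}

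\begin{proof}[Proof of Theorem \ref{thm:cap}]
For each large $N$, fix $\Lambda$ and $S$ that satisfy \eqref{eq:MH} and the conclusions of Lemma \ref{lem:coset}.

(i) \emph{Power and rate.} By (T1) and $\Ex_\mu h=o(1)$, the ratio $\Ex_\mu\|\XX\|^2/(M\sigma_s^2)$ lies between $1-\varepsilon-o(1)$ and $1+\varepsilon+o(1)$. The power constraint therefore holds for large $T$. By \eqref{eq:poisson}, $\Theta(S)=q(S)\Theta(\Omega)\ge(\pi\sigma_s^2)^M/N$. So the entropy of $\mu$ is
\[
\log\Theta(S)+\sigma_s^{-2}\,\Ex_\mu\|\XX\|^2\ge T(R_0-m\varepsilon-o(1)),
\]
which exceeds $TR$ for large $T$.

(ii) \emph{The effective noise.} Let $\HH\in\mathbb{H}$ and $r=\sqrt{sM}$. Put $\BB=\sigma_s^{-2}\GG^{-2}$, so that $0\prec\BB\preceq\II$. Given $\XX\in\Typ$, the matrix
\[
\ZZ=\YY'-\GG\XX=\GG^{-1}(\sigma_w^{-2}\HH^\dagger\WW-\sigma_s^{-2}\XX)
\]
is Gaussian, with independent columns of covariance $\II-\BB$. By (T1), its mean has squared norm at most $(1+\varepsilon)T\tr\BB$. Hence $\Ex\|\ZZ\|^2\le(1+\varepsilon)M$, and \eqref{eq:var} gives $\Pr(\|\ZZ\|>r\mid\XX)=O(1/M)$.

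(iii) \emph{Competing codewords.} The MAP decoder is optimal, so it suffices to analyze the decoder that seeks a unique $\XX'\in S\cap\Typ$ with $\|\YY'-\GG\XX'\|\le r$. By $\Ex_\mu h=o(1)$ and (ii), the sent point $\XX$ passes this test with probability $1-o(1)$. Assume that it does.

Since $\GG^2\succeq P^{-1}(\II+\SNR\,\HH^\dagger\HH)$, we have $\det\GG^2\ge\Delta^m$ with $\Delta=e^{C/m}/P$. By (T1), the inequality of the means and \eqref{eq:eps},
\[
\|\GG\XX\|^2\ge(1-\varepsilon)T\sigma_s^2\tr\GG^2\ge(1-\varepsilon)M\sigma_s^2\Delta>r^2 .
\]
The points $\pm\GG\XX$ are thus more than $2r$ apart, and $-\XX$ fails the test. For the other competitors, apply \eqref{eq:pairs} to the symmetric function $f(\XX,\XX')=\Pr(\|\YY'-\GG\XX'\|\le r\mid\XX\text{ sent})$. By Lemma \ref{lem:count}(b), the probability that one of them passes is at most
\[
\kappa\,(\pi es/\Delta+o(1))^M=\kappa\,\big(s^2e^{(R_0-C)/m}+o(1)\big)^M ,
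\]
which tends to zero by \eqref{eq:eps}. Again, no bound depends on $\HH$.
\end{proof}

\section{Construction of the Inner Lattice}
\label{sec:nvd}
The lattice below is the natural order of a cyclic division algebra, and the choice of an inert prime follows \cite{KR,EKP}. We include a direct verification for completeness.

\begin{prop}
For every $m\ge1$ there is a lattice in $\C^{m\times m}$ whose nonzero points satisfy $|\det\XX|\ge1$.
\end{prop}
\begin{proof}
By Dirichlet's theorem on primes in progressions, there are an odd prime $\ell\equiv1\pmod m$ and a prime $\ell'\equiv1\pmod4$ that is a primitive root modulo $\ell$. Let $\gamma\in\mathbb{Z}[i]$ have norm $\ell'$. The extension $\Q(i,\zeta_\ell)/\Q(i)$ is cyclic of degree $\ell-1$, and its Galois group is generated by the Frobenius map $\zeta_\ell\mapsto\zeta_\ell^{\ell'}$ of $\gamma$. Hence $\gamma$ remains prime in the subfield $K$ of degree $m$ over $\Q(i)$.

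Let $\beta$ generate $\operatorname{Gal}(K/\Q(i))$, and put $\bA(x)=\operatorname{diag}(x,\beta x,\ldots,\beta^{m-1}x)$. Define $\PP$ by $\PP\mathbf e_j=\mathbf e_{j+1}$ for $j<m$ and $\PP\mathbf e_m=\gamma\mathbf e_1$, so that $\PP^m=\gamma\II$. Consider the matrices
\[
\XX=\sum_{j=0}^{m-1}\PP^j\bA(x_j),\qquad x_0,\ldots,x_{m-1}\in\mathcal O_K .
\]
They form a lattice of full rank, because the summands occupy different cyclic diagonals and $\bA$ is the canonical embedding of $\mathcal O_K$. Applying $\beta$ to the entries of $\XX$ gives $\PP^{-1}\XX\PP$. So $\det\XX$ is fixed by $\beta$ and lies in $\mathbb{Z}[i]$.

It remains to see that $\det\XX\ne0$ for $\XX\ne0$. If $\gamma\mid x_0$, then $\PP^{-1}\XX$ is the lattice point with coefficients $(x_1,\ldots,x_{m-1},x_0/\gamma)$. As $m$ such steps divide $\XX$ by $\gamma$, after finitely many steps we may assume $\gamma\nmid x_0$. Over the field $\mathcal O_K/\gamma\mathcal O_K$, the matrix $\XX$ is then lower triangular with nonzero diagonal entries $\beta^jx_0$.
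\end{proof}

Scaling this lattice to unit volume gives $\Gamma$, and completes the proof of Theorems \ref{thm:inf} and \ref{thm:cap}.

\section{Conclusion and Discussion}
The proof separates the roles of algebra and randomness. The inner lattice keeps the Voronoi region of one block between two fixed balls, for every channel of unit determinant. The outer code only needs to have few words of each type. It need not respect any multiplicative structure, so any space-time lattice of full rank with non-vanishing determinant can be used.

The simplification costs something outside the main theorem. Our lattices contain $p\Omega$ with a small $p$, so their error probability does not decay exponentially in $T$. They are not in general invariant under units, which the decoupled decoder of \cite[Sec.~VI]{CLB} requires. We have not treated that decoder, or the ergodic channels of \cite[Sec.~VII]{CLB}.

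\appendix[Arbitrary Minkowski-Hlawka Ensembles]
Let $\mathbb{L}_T$ be a family of lattices in $\C^{m\times T}$, scaled to unit volume, where $T$ is now any length. Call it \emph{Minkowski-Hlawka} if, for every continuous $f\ge0$ of bounded support and every $\delta>0$, some distribution on $\mathbb{L}_T$ satisfies $\Ex\sum_{\XX\in\Lambda\setminus\{0\}}f(\XX)\le\int f+\delta$. Universal goodness in \cite[Def.~2]{CLB} asks for convergence at each $\HH$. The first assertion below therefore contains \cite[Thm.~2]{CLB} as stated, without its compactification hypothesis. The second uses that hypothesis in the form satisfied by the unit-invariant lattices of \cite{CLB}.

\begin{prop}
If each $\mathbb{L}_T$ is Minkowski-Hlawka, there are $\Lambda_T\in\mathbb{L}_T$ with $P_e(\Lambda_T,\HH)\to0$ whenever $\det\HH^\dagger\HH=D$ and $\sigma_w^{-2}>\pi e/D^{1/m}$. Suppose also that each such $\HH$ factors as $D^{1/(2m)}\EE\UU$, with $\|\EE\|$ bounded by a constant and $\UU\Lambda=\Lambda$ for all $\Lambda\in\mathbb{L}_T$. Then the convergence is uniform in $\HH$.
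\end{prop}
\begin{proof}
Take $\GG$ and $\ZZ$ as in the proof of Theorem \ref{thm:inf}, and let $r^2=M+M^{2/3}$. Then $\Pr(\|\ZZ\|>r)\to0$ by \eqref{eq:var}. The function $\phi(u)=\Pr(\|\ZZ\|\le r,\ \Re Z_{11}\ge u/2)$ is continuous and nonincreasing, and vanishes for $u\ge2r$. By rotation invariance, $\phi(\|\VV\|)=\Pr(\|\ZZ-\VV\|\le\|\ZZ\|\le r)$ for $\VV\ne0$. Hence $\int\phi(\|\VV\|)\,d\VV$ is at most the volume of a ball of radius $r$, and
\[
P_e(\Lambda,\HH)\le\Pr(\|\ZZ\|>r)+\sum_{\XX\in\Lambda\setminus\{0\}}\phi(\|\GG\XX\|).
\]
List the positive definite matrices $\BB_1,\BB_2,\ldots$ over $\Q(i)$ with determinant greater than $(\pi e)^m$, and put $f_j(\XX)=\phi(\|\BB_j^{1/2}\XX\|)$. By \eqref{eq:ball}, $\int f_j\to0$ for each $j$. So $f=\sum_{j\le J}f_j$ has $\int f\to0$ if $J\to\infty$ slowly enough. Choose $\Lambda_T$ with $\sum_{\Lambda_T\setminus\{0\}}f\le\int f+1/T$.

If $\GG^2\succ\BB_j$ and $j\le J$, then $\phi(\|\GG\XX\|)\le f(\XX)$. The open conditions $\GG^2\succ\BB_j$ cover all the channels in the statement, so $P_e\to0$ uniformly on compact sets of them. Under the extra hypothesis, $|\det\UU|=1$ and $\HH\Lambda_T=D^{1/(2m)}\EE\Lambda_T$, where $\EE$ ranges over a compact set on which $\det\EE^\dagger\EE=1$.
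\end{proof}

\begin{thebibliography}{99}
\bibitem{CLB} A. Campello, C. Ling and J.-C. Belfiore, ``Universal lattice codes for MIMO channels,'' \emph{IEEE Trans. Inf. Theory}, vol.~64, 2018. Numbering refers to arXiv:1603.09263.
\bibitem{RV} W. L. Root and P. P. Varaiya, ``Capacity of classes of Gaussian channels,'' \emph{SIAM J. Appl. Math.}, vol.~16, 1968.
\bibitem{ECD} H. El Gamal, G. Caire and M. O. Damen, ``Lattice coding and decoding achieve the optimal diversity-multiplexing tradeoff of MIMO channels,'' \emph{IEEE Trans. Inf. Theory}, vol.~50, 2004.
\bibitem{OE15} O. Ordentlich and U. Erez, ``Precoded integer-forcing universally achieves the MIMO capacity to within a constant gap,'' \emph{IEEE Trans. Inf. Theory}, vol.~61, 2015.
\bibitem{LV} L. Luzzi and R. Vehkalahti, ``Almost universal codes achieving ergodic MIMO capacity within a constant gap,'' arXiv:1507.07395.
\bibitem{CLB20} A. Campello, C. Ling and J.-C. Belfiore, ``Semantically secure lattice codes for compound MIMO channels,'' arXiv:1903.09954.
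\bibitem{SLL} J. G. F. Souza, C. Li and C. Ling, ``Construction $\pi_A$ over multiquadratic fields for compound block-fading wiretap channels,'' arXiv:2604.12703.
\bibitem{Cs} I. Csisz\'ar, ``Linear codes for sources and source networks: Error exponents, universal coding,'' \emph{IEEE Trans. Inf. Theory}, vol.~28, 1982.
\bibitem{SF} N. Shulman and M. Feder, ``Random coding techniques for nonrandom codes,'' \emph{IEEE Trans. Inf. Theory}, vol.~45, 1999.
\bibitem{DF} Y. Domb and M. Feder, ``Non-random coding error exponent for lattices,'' arXiv:1201.6022.
\bibitem{Loe} H.-A. Loeliger, ``Averaging bounds for lattices and linear codes,'' \emph{IEEE Trans. Inf. Theory}, vol.~43, 1997.
\bibitem{TV} S. Tavildar and P. Viswanath, ``Approximately universal codes over slow fading channels,'' \emph{IEEE Trans. Inf. Theory}, vol.~52, 2006.
\bibitem{OE16} O. Ordentlich and U. Erez, ``A simple proof for the existence of `good' pairs of nested lattices,'' arXiv:1209.5083.
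\bibitem{LB} C. Ling and J.-C. Belfiore, ``Achieving AWGN channel capacity with lattice Gaussian coding,'' \emph{IEEE Trans. Inf. Theory}, vol.~60, 2014.
\bibitem{CDL} A. Campello, D. Dadush and C. Ling, ``AWGN-goodness is enough: Capacity-achieving lattice codes based on dithered probabilistic shaping,'' arXiv:1707.06688.
\bibitem{PZB} N. di Pietro, G. Z\'emor and J. J. Boutros, ``LDA lattices without dithering achieve capacity on the Gaussian channel,'' arXiv:1603.02863.
\bibitem{KR} T. Kiran and B. S. Rajan, ``STBC-schemes with nonvanishing determinant for certain number of transmit antennas,'' \emph{IEEE Trans. Inf. Theory}, vol.~51, 2005.
\bibitem{EKP} P. Elia, K. R. Kumar, S. A. Pawar, P. V. Kumar and H.-F. Lu, ``Explicit space-time codes achieving the diversity-multiplexing gain tradeoff,'' \emph{IEEE Trans. Inf. Theory}, vol.~52, 2006.
\end{thebibliography}

\end{document}
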